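\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Hypoelliptic multiscale Langevin diffusions: a short proof of the large deviations principle and of its small mass limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Spiliopoulos obtained a large deviations principle for second order Langevin equations with rapidly oscillating, non-gradient forces. They also showed that the invariant density, the corrector and the rate function converge to their overdamped counterparts as the mass vanishes. We give short, self-contained proofs of these four theorems. The large deviations principle follows from one application of It\^o's formula, without occupation measures. The small mass limits follow from one $L^2$ estimate for the Poisson equation, without a hypocoercive norm. The correctors are constructed by an explicit coupling. The coefficients need only be Lipschitz, and the limits come with the rate $\sqrt m$.
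\end{abstract}

\maketitle

\section{Introduction}

A particle of mass $\tau$ that moves through a rough medium, under friction and weak noise, obeys the second order Langevin equation
\begin{equation}\label{Eq:Langevin}
\tau\ddot q^\ve_t=\frac\ve\delta\, b\Big(q^\ve_t,\frac{q^\ve_t}\delta\Big)+c\Big(q^\ve_t,\frac{q^\ve_t}\delta\Big)-\lambda(q^\ve_t)\dot q^\ve_t+\sqrt\ve\,\sigma\Big(q^\ve_t,\frac{q^\ve_t}\delta\Big)\dot W_t .
\end{equation}
The coefficients are periodic in their second argument, and $\delta/\ve\to0$ as $\ve\to0$. We take $\tau=m\delta^2/\ve$, so that the velocity relaxes on the time scale on which the particle crosses a period.

Hu and Spiliopoulos \cite{HS} have two main results in this regime. The first is a large deviations principle for $q^\ve$ with an explicit rate function $S_m$. The second concerns the limit $m\to0$ under fluctuation-dissipation balance. The invariant density of the fast motion and the gradient of the corrector converge in $L^2$, and so $S_m$ converges to the overdamped rate function $S_0$ of Dupuis and Spiliopoulos \cite{DS}. These are Theorems 2.1 and 2.3--2.5 of the arXiv version of \cite{HS}. We reprove all of them, using only standard stochastic calculus and elliptic theory.

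Our first goal is the large deviations principle. In \cite{HS} it is derived from the limits of controlled occupation measures and a relaxed control problem. We use a single identity, \eqref{Eq:Basic}, which both removes the singular drift and averages the fast variables. The lower bound then comes from completing a square, in the spirit of the exponential martingale method \cite{LP}. The passage to controls goes back to \cite{Follmer,BD}, and the feedback control in the upper bound is that of \cite{DS,HS}.

The identity requires correctors that are Lipschitz in all variables, the slow one included. For the cell problem, \cite{HS} relies on the hypoelliptic theory of \cite{HP}. We construct the correctors directly, by bringing two trajectories together along the factor $(1-t)^2$. This is a coupling by change of measure. See \cite{Wang} for multiplicative noise, \cite{GW} for kinetic equations, and \cite{QRW} for related entropy bounds. We combine it with the proof of Harris' theorem in \cite{HM}.

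Our second goal is the small mass limit, where the simplification is greatest. The proof in \cite{HS} extends Villani's $H^1$ hypocoercivity \cite{Villani} to non-gradient forces. It needs second derivatives of the density, a three term expansion of the corrector, and $L^4$ bounds on the remainder. We test the Poisson equation against its own solution and against one perturbed test function, in the sense of \cite{PSV}. The result is Lemma \ref{L:Resolvent}, from which each of the two $L^2$ limits follows in a few lines.

Treating the velocity average of a function separately from its fluctuation is the basis of $L^2$ hypocoercivity \cite{DMS}. At equilibrium, resolvent bounds with explicit dependence on the friction appear in \cite{LMS,BFLS,Blassel}. The bounds of Blassel \cite{Blassel} are the closest to Lemma \ref{L:Resolvent}. Small non-gradient forces are treated in \cite{IOS}. For arbitrary forces, Monmarch\'e and Ramil \cite{MR} prove convergence of the invariant measure in Wasserstein distance. Mori, Sintavanuruk and Van \cite{MSV} close a related pair of microscopic and macroscopic estimates for the stationary density, for incompressible flows in a different scaling.

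Section \ref{S:Main} contains the assumptions and the statements. Sections \ref{S:LLN} and \ref{S:LDP} prove the large deviations principle, and Sections \ref{S:Rate}--\ref{S:Cell} the small mass limits. The correctors are constructed in Appendix \ref{S:App}.

\section{Problem formulation, assumptions and main results}\label{S:Main}

In the variable $p^\ve=\sqrt m\,(\delta/\ve)\dot q^\ve$, equation \eqref{Eq:Langevin} reads
\begin{equation}\label{Eq:System}
dq^\ve=\frac{\ve}{\delta\sqrt m}\,p^\ve dt,\qquad
dp^\ve=\frac{\ve}{\delta^2}\Big(\frac{b}{\sqrt m}-\frac{\lambda p^\ve}{m}\Big)dt+\frac{c\,dt+\sqrt\ve\,\sigma\,dW}{\delta\sqrt m},
\end{equation}
with $q^\ve_0=q_o\in\R^d$ and $p^\ve_0=p_o$. Here $W$ is a $d$-dimensional Brownian motion. The variable $p_o$ is independent of $W$, and $\E e^{\kappa|p_o|^2}<\infty$ for some $\kappa>0$.

\begin{condition}\label{A:1}
The functions $b,c,\sigma$ on $\R^d\times\T^d$ and $\lambda$ on $\R^d$ are Lipschitz, and $b,\sigma,\lambda$ are bounded. Moreover $\lambda\ge\underline\lambda>0$, and $\alpha=\sigma\sigma^T$ is uniformly positive definite.
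\end{condition}

This requires less smoothness than \cite{HS}, where $b$ and $\sigma$ are also taken to be bounded. The fast variable is $z=(p,r)\in\cY=\R^d\times\T^d$, with $r=q/\delta$. For frozen $q$ its generator is
\[
\cL^m_q=\frac1{\sqrt m}\big[p\cdot\nabla_r+b(q,r)\cdot\nabla_p\big]+\frac1m\Big[-\lambda(q)p\cdot\nabla_p+\frac12\alpha(q,r):\nabla^2_p\Big].
\]
Let $g$ be continuous. By a \emph{solution} of $\cL^m_qU=g$ we mean a locally Lipschitz function that satisfies the equation in the sense of distributions. The next proposition is proved in Appendix \ref{S:App}.

\begin{proposition}\label{P:Cell}
Assume Condition \ref{A:1} and fix $m>0$.
\begin{enumerate}
\item[(i)] The operator $\cL^m_q$ has a unique invariant probability measure $\mu_q$. Each moment of $\mu_q$ is bounded in $q$. We write $\bar F(q)=\int F(q,z)\mu_q(dz)$.
\item[(ii)] If $F$ is Lipschitz on $\R^d\times\cY$, then $\bar F$ is Lipschitz, and $\cL^m_qU=\bar F-F$ has a solution $U(q,z)$ with
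\[
|\nabla_zU|\le C,\qquad |U|+|\nabla_qU|\le C(1+|p|).
\]
\item[(iii)] If $U$ is a solution of $\cL^m_qU=g$, then $\nabla_pU$ is continuous. Moreover $U$ has mollifications $U_\eta$ such that $(U_\eta,\nabla_pU_\eta,\cL^m_qU_\eta)\to(U,\nabla_pU,g)$ locally uniformly.
\end{enumerate}
\end{proposition}

Whenever we apply It\^o's formula to a solution $U$, we apply it to $U_\eta$ and let $\eta\to0$.

\begin{condition}\label{A:2}
For all $q\in\R^d$ we have $\int b(q,r)\mu_q(dz)=0$.
\end{condition}

Since $\cL^m_qp=b/\sqrt m-\lambda p/m$, this condition gives $\int p\,d\mu_q=0$. Hence (ii) provides a solution of the cell problem
\[
\cL^m_q\Phi=-p/\sqrt m .
\]
It is unique up to constants (Remark \ref{R:Unique}). The matrix $\Gamma_m=\nabla_p\Phi/\sqrt m$ is bounded and continuous. Define
\[
r_m(q)=\int\Gamma_mc\,d\mu_q,\qquad Q_m(q)=\int\Gamma_m\alpha\Gamma_m^T\,d\mu_q .
\]
Lemma \ref{L:Positive} shows that $Q_m$ is uniformly positive definite. For absolutely continuous $\phi$ with $\phi_0=q_o$, let
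\begin{equation}\label{Eq:Action}
S_m(\phi)=\frac12\int_0^T(\dot\phi_t-r_m(\phi_t))^TQ_m^{-1}(\phi_t)(\dot\phi_t-r_m(\phi_t))\,dt ,
\end{equation}
and let $S_m(\phi)=+\infty$ for all other $\phi$.

\begin{theorem}\label{T:LDP}
Under Conditions \ref{A:1} and \ref{A:2}, the family $\{q^\ve\}$ satisfies the large deviations principle in $C([0,T];\R^d)$, with speed $1/\ve$ and good rate function $S_m$.
\end{theorem}

For the small mass limit, suppose that $\sigma=\sqrt{2\beta\lambda(q)}\,I$ with $\beta>0$. The overdamped fast motion has the generator
\[
\cL^0_q=\frac b\lambda\cdot\nabla_r+\frac{\alpha}{2\lambda^2}:\nabla_r^2=\frac1\lambda\big(b\cdot\nabla_r+\beta\Delta_r\big)
\]
and an invariant density $\rho_0(r)$. We use three classical facts about this elliptic operator on $\T^d$. They follow from the Fredholm alternative, Harnack's inequality, and the $H^2$ and Schauder estimates \cite{BLP,GT}. The constant $C$ does not depend on $q$.
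\begin{enumerate}
\item[(E1)] $C^{-1}\le\rho_0\le C$ and $\|\rho_0\|_{H^2}\le C$.
\item[(E2)] If $f\in L^2(\T^d)$ and $\int f\,dr=0$, then $(\cL^0_q)^*\psi=f$ has a solution with $\|\psi\|_{H^2}\le C\|f\|_{L^2}$.
\item[(E3)] If $\int b\rho_0\,dr=0$, then $\cL^0_q\chi=-b/\lambda$ has a solution with $\|\chi\|_{C^2}\le C$, unique up to constants.
\end{enumerate}
Let $\rho^0(p,r)$ be the product of $\rho_0(r)$ and the $N(0,\beta I)$ density in $p$. Put $\jp=(1+|p|^2)^{1/2}$. In the next three theorems $m$ is sufficiently small, uniformly in $q$, and $C$ depends on neither $m$ nor $q$.

\begin{theorem}\label{T:Density}
Assume Condition \ref{A:1} and $\sigma=\sqrt{2\beta\lambda}\,I$. Then $\mu_q$ has a density $\tilde\rho^m\rho^0$, and
\[
\|\jp(\tilde\rho^m-1)\|_{L^2(\rho^0)}\le C\sqrt m .
\]
\end{theorem}

From now on $m$ tends to $0$ through masses for which Condition \ref{A:2} holds. Theorem \ref{T:Density} then gives $\int b\rho_0\,dr=0$, so $\chi$ exists. Set
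\[
\Gamma_0=\frac1\lambda(I+\nabla_r\chi),\qquad r_0(q)=\int\Gamma_0c\,\rho_0\,dr,\qquad Q_0(q)=\int\Gamma_0\alpha\Gamma_0^T\rho_0\,dr .
\]
Formula \eqref{Eq:Action} with $m=0$ defines $S_0$, the overdamped rate function of \cite{DS}.

\begin{theorem}\label{T:Cell}
Assume Conditions \ref{A:1} and \ref{A:2} and $\sigma=\sqrt{2\beta\lambda}\,I$. Then
\[
\|\Gamma_m-\Gamma_0\|_{L^2(\rho^0)}+\|\Gamma_m-\Gamma_0\|^2_{L^2(\mu_q)}\le C\sqrt m .
\]
\end{theorem}

\begin{theorem}\label{T:Rate}
Under the assumptions of Theorem \ref{T:Cell},
\[
|Q_m-Q_0|\le C\sqrt m,\qquad |r_m-r_0|\le C\sqrt m\,(1+|q|),
\]
and $\lim_{m\to0}S_m(\phi)=S_0(\phi)$ for every $\phi\in C([0,T];\R^d)$.
\end{theorem}

\begin{remark}
The arXiv version of \cite{HS} prints $\alpha/(2\lambda)$ in $\cL^0_q$, where we have $\alpha/(2\lambda^2)$. The two agree for $\lambda=1$, the normalization used in the proofs there. The square is needed in general, since for $b=-\nabla_rV$ the density of $\mu_q$ is proportional to $e^{-(|p|^2/2+V)/\beta}$ for all $m$ and $\lambda$.
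\end{remark}

\section{Law of large numbers}\label{S:LLN}

Dividing $b,c,\lambda,\sigma$ by $m$, and $p$ by $\sqrt m$, turns \eqref{Eq:System} into the same system with $m=1$. It leaves $q^\ve$, $\Phi$, $r_m$ and $Q_m$ unchanged. So we take $m=1$ in Sections \ref{S:LLN} and \ref{S:LDP} and in the appendix, and we write $\Gamma=\nabla_p\Phi$. We may suppose that $\delta\le\ve\le1$. Until the last part of Section \ref{S:LDP} we also suppose that $c$ is bounded.

For each $\ve$, on some filtered probability space, let $(q,p)$ solve the controlled system
\begin{equation}\label{Eq:Controlled}
dq=\frac\ve\delta\,p\,dt,\qquad dp=\frac\ve{\delta^2}(b-\lambda p)\,dt+\frac1\delta\big[(c+\sigma u)\,dt+\sqrt\ve\,\sigma\,dW\big],\qquad q_0=q_o,
\end{equation}
with $u$ progressively measurable. Functions of $(q,z)$ are evaluated at $(q_t,p_t,q_t/\delta)$. We write $A\simeq B$ if $\E\sup_{t\le T}|A_t-B_t|\to0$ as $\ve\to0$.

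\begin{theorem}\label{T:LLN}
Suppose that $\sup_\ve\E\big[\ve|p_0|^2+\int_0^T|u|^2dt\big]<\infty$. Then:
\begin{enumerate}
\item[(a)] $q_t\simeq q_o+\int_0^t\Gamma(c+\sigma u)\,ds$, and the laws of $q$ are tight.
\item[(b)] If $F(q,z)$ is bounded and continuous, then $\bar F$ is continuous, and $\int_0^tf(s)(F-\bar F)\,ds\simeq0$ for every $f\in L^1[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1. [Moments]. By It\^o's formula, Young's inequality and $\delta\le\ve$,
\[
\frac{\delta^2}\ve\,d|p|^2\le\big(C+C|u|^2-\underline\lambda|p|^2\big)dt+\frac{2\delta}{\sqrt\ve}\,p\cdot\sigma\,dW .
\]
Localize and take expectations, and then use Doob's inequality. This gives
\begin{equation}\label{Eq:Moments}
\E\int_0^T|p|^2dt+\frac{\delta^2}\ve\,\E\sup_{t\le T}|p_t|^2\le C .
\end{equation}

Part 2. [The basic identity]. Let $F$ be Lipschitz, and take $U$ from Proposition \ref{P:Cell}(ii). It\^o's formula for $\delta U$ reads
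\begin{equation}\label{Eq:Basic}
\frac\ve\delta\int_0^t(F-\bar F)\,ds=\int_0^t\nabla_pU\,(c+\sigma u)\,ds+R_t ,
\end{equation}
where
\[
|R_t|\le\delta|U_t-U_0|+\sqrt\ve\,\Big|\int_0^t\nabla_pU\,\sigma\,dW\Big|+C\ve\int_0^t(1+|p|)^2ds .
\]
The last term bounds the contribution of $\ve p\cdot\nabla_qU$. By \eqref{Eq:Moments}, $\E\sup_t|R_t|\le C\sqrt\ve$.

For $F=p$ and $U=\Phi$, the left side of \eqref{Eq:Basic} is $q_t-q_o$. The integral on the right is bounded in $L^2(\Omega;H^1[0,T])$. This proves (a). For any Lipschitz $F$, the identity gives $\E\sup_t|\int_0^t(F-\bar F)ds|\le C\delta/\ve\to0$.

Part 3. [Approximation]. Let $F$ be bounded and continuous. For each $\eta>0$ there is a bounded Lipschitz $F'$ with $|F-F'|\le\eta(1+|q|+|p|)$. Then $|\bar F-\bar F'|\le C\eta(1+|q|)$, so $\bar F$ is continuous. Since $\E\int_0^T(|q|+|p|)dt\le C$, we obtain (b) for $f=1$. It extends to step functions by linearity, and to $f\in L^1$ by density.
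\end{proof}

\section{Laplace principle}\label{S:LDP}

\begin{proof}[Proof of Theorem \ref{T:LDP}]
Let $h$ be bounded and continuous on $C([0,T];\R^d)$, and put $\Lambda_\ve=-\ve\log\E e^{-h(q^\ve)/\ve}$. By \cite[Theorem 1.2.3]{DE}, it suffices to show that $S_m$ has compact level sets and that $\Lambda_\ve\to\inf(S_m+h)$. We use the filtration generated by $p_o$ and $W$.

\smallskip
Part 1. [Compactness of level sets]. The functions $r_m$, $Q_m$ and $Q_m^{-1}$ are bounded and continuous. For a step function $\theta:[0,T]\to\R^d$, the functional
\[
J_\theta(\phi)=\int_0^T\theta\cdot d\phi-\int_0^T\Big(\theta\cdot r_m(\phi)+\frac12\theta^TQ_m(\phi)\theta\Big)dt
\]
is continuous in $\phi$. Let $\theta_1=0,\theta_2,\dots$ enumerate the step functions with rational values and rational jump times. If $\phi_0=q_o$, then $S_m(\phi)=\sup_kJ_{\theta_k}(\phi)$. Indeed, a finite supremum forces $\dot\phi\in L^2$, and the maximum over $\theta\in L^2$ is then attained at $Q_m^{-1}(\phi)(\dot\phi-r_m(\phi))$. So the level sets are closed. They are bounded in $H^1$, hence compact.

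\smallskip
Part 2. [Lower bound]. Let $d\tilde\PP=Z_T\,d\PP$, where $Z_T=e^{(\Lambda_\ve-h(q^\ve))/\ve}$. The martingale $Z_t=\E[Z_T|\mathcal F_t]$ is bounded away from $0$ and $\infty$. By martingale representation,
\begin{equation}\label{Eq:Girsanov}
Z_t=Z_0\exp\Big(\frac1{\sqrt\ve}\int_0^tu\cdot dW-\frac1{2\ve}\int_0^t|u|^2ds\Big)
\end{equation}
for some square integrable $u$. Under $\tilde\PP$, the pair $(q^\ve,p^\ve)$ solves \eqref{Eq:Controlled} with the Brownian motion $W-\ve^{-1/2}\int u\,ds$. Since $\tilde\E\log Z_0=\E Z_0\log Z_0\ge0$,
\[
\Lambda_\ve=\tilde\E\big[h(q^\ve)+\ve\log Z_T\big]\ge\tilde\E\Big[h(q^\ve)+\frac12\int_0^T|u|^2dt\Big].
\]
In particular $\tilde\E\int_0^T|u|^2dt\le4\|h\|_\infty$. Jensen's inequality gives $e^{\kappa\tilde\E|p_o|^2}\le e^{2\|h\|_\infty/\ve}\,\E e^{\kappa|p_o|^2}$, so $\ve\tilde\E|p_o|^2\le C$. Thus Theorem \ref{T:LLN} applies under $\tilde\PP$. For each step function $\theta$ it yields
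\[
J_\theta(q^\ve)=\int_0^T\Big(u\cdot\sigma^T\Gamma^T\theta-\frac12|\sigma^T\Gamma^T\theta|^2\Big)dt+o(1)\le\frac12\int_0^T|u|^2dt+o(1),
\]
where $o(1)$ tends to $0$ in $L^1(\tilde\PP)$. Choose a subsequence along which $\Lambda_\ve$ tends to its lower limit and the $\tilde\PP$-law of $q^\ve$ converges to the law of some $\bar q$. The function $h+\max_{k\le n}J_{\theta_k}$ is continuous and bounded below. Therefore
\[
\liminf\Lambda_\ve\ge\E\Big[h(\bar q)+\max_{k\le n}J_{\theta_k}(\bar q)\Big].
\]
Letting $n\to\infty$, we get $\liminf\Lambda_\ve\ge\E[h(\bar q)+S_m(\bar q)]\ge\inf(S_m+h)$.

\smallskip
Part 3. [Upper bound]. Fix $\phi$ with $S_m(\phi)<\infty$. Along the solution of \eqref{Eq:System}, set
\[
\theta_t=Q_m^{-1}(q^\ve_t)\big(\dot\phi_t-r_m(q^\ve_t)\big),\qquad u_t=\sigma^T\Gamma^T\theta_t .
\]
Then $\int_0^T|u|^2dt\le C$ surely. Define $\tilde\PP$ by \eqref{Eq:Girsanov} with $Z_0=1$. Jensen's inequality gives
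\[
\Lambda_\ve\le\tilde\E\Big[h(q^\ve)+\frac12\int_0^T|u|^2dt\Big].
\]
The components of $\Gamma\sigma u$, and also $|u|^2$, are finite sums of terms $f(t)F(q,z)$ of the kind allowed in Theorem \ref{T:LLN}(b). Hence, under $\tilde\PP$,
\[
q^\ve_t\simeq q_o+\int_0^t\big(r_m(q^\ve)+Q_m(q^\ve)\theta\big)ds=\phi_t,\qquad
\int_0^t|u|^2ds\simeq\int_0^t\theta^TQ_m(q^\ve)\theta\,ds .
\]
By bounded convergence, $\limsup\Lambda_\ve\le h(\phi)+S_m(\phi)$.

\smallskip
Part 4. [Unbounded $c$]. Let $c^R$ be $c$ with $q$ replaced by its projection on the ball $\{|q|\le R\}$, and let $S^R_m$ be the corresponding rate function. The matrix $Q_m$ is unchanged, and the averaged drift is at most $C(1+|q|)$ uniformly in $R$. Fix $N>2\|h\|_\infty$. By Gronwall's lemma, for large $R$ every path with $S_m\le N$ or $S_m^R\le N$ stays in $\{|q|<R\}$. The two functionals agree on such paths. So $\{S_m\le N\}$ is compact, and $\inf(S_m+h)=\inf(S_m^R+h)$, both infima being at most $\|h\|_\infty$.

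The two processes coincide until they leave the ball. By the case already proved, they leave it with probability at most $e^{-(N-o(1))/\ve}$. Hence the two values of $\E e^{-h/\ve}$ differ by $o(e^{-\|h\|_\infty/\ve})$. Each is at least $e^{-\|h\|_\infty/\ve}$, so the two limits of $\Lambda_\ve$ agree.
\end{proof}

\section{Convergence of the action functional as $m\to0$}\label{S:Rate}

In Sections \ref{S:Rate}--\ref{S:Cell} we have $\sigma=\sqrt{2\beta\lambda}\,I$, and constants depend on neither $m$ nor $q$. We first deduce Theorem \ref{T:Rate} from Theorems \ref{T:Density} and \ref{T:Cell}, which are proved in the next two sections.

\begin{proof}[Proof of Theorem \ref{T:Rate}]
Let $E=\Gamma_m-\Gamma_0$. By the two theorems,
\[
\|E\|_{L^1(\mu_q)}\le\|E\|_{L^2(\rho^0)}\|\tilde\rho^m\|_{L^2(\rho^0)}\le C\sqrt m .
\]
Since $\Gamma_0$ is bounded,
\[
|Q_m-Q_0|\le C\Big(\|E\|_{L^1(\mu_q)}+\|E\|^2_{L^2(\mu_q)}+\|\tilde\rho^m-1\|_{L^1(\rho^0)}\Big)\le C\sqrt m .
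\]
The bound on $r_m-r_0$ follows in the same way. By (E1), Jensen's inequality and $\int\nabla\chi\,dr=0$, we have $C^{-1}I\le Q_0\le CI$. Hence $|Q_m^{-1}-Q_0^{-1}|\le C\sqrt m$ for small $m$. If $\phi_0=q_o$ and $\dot\phi\in L^2$, this gives $S_m(\phi)-S_0(\phi)=O(\sqrt m)$. For every other $\phi$, both values are infinite.
\end{proof}

\section{$L^2$ convergence of the invariant density}\label{S:Density}

Fix $q$. Replace $p$ by $p/\sqrt\beta$, $b$ by $b/\beta$, and $m$ by $m\beta/\lambda^2$. This multiplies both generators by $\lambda/\beta$ and multiplies $\Gamma_m-\Gamma_0$ by $\lambda$. It does not change $\Phi$, $\chi$ or $\tilde\rho^m$. So we may take $\beta=\lambda=1$, and
\[
\cL=\frac1m(\Delta_p-p\cdot\nabla_p)+\frac1{\sqrt m}(p\cdot\nabla_r+b\cdot\nabla_p),\qquad \cL^0=\Delta_r+b\cdot\nabla_r .
\]
Let $\pi$ be the standard Gaussian measure and $\nu=\pi(dp)\,dr$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\nu)$. By (E1), this norm is equivalent to that of $L^2(\rho^0)$. Put
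\[
\Pi f=\int f\,d\pi,\qquad\|g\|_-=\|g/\jp\| ,
\]
and note that $\|\Pi g\|\le C\|g\|_-$. The identity $\|p_if\|^2=\|f\|^2+2(p_if,\partial_{p_i}f)$ and the Gaussian Poincar\'e inequality give
\begin{equation}\label{Eq:Gauss}
\|\jp f\|\le C(\|f\|+\|\nabla_pf\|),\qquad\|\jp(f-\Pi f)\|\le C\|\nabla_pf\| .
\end{equation}

In the next two lemmas, $w$ is a solution of $\cL w=g$ such that $w$, $\nabla w$ and $g$ grow at most polynomially in $p$. By density, whenever $f$ and $\nabla_pf$ belong to $L^2(\nu)$,
\begin{equation}\label{Eq:Weak}
(g,f)=-\frac1m(\nabla_pw,\nabla_pf)+\frac1{\sqrt m}(p\cdot\nabla_rw+b\cdot\nabla_pw,f).
\end{equation}

\begin{lemma}\label{L:Test}
For every $\psi\in H^2(\T^d)$,
\[
\big|(g,\psi)-(w,(\cL^0)^*\psi)\big|\le C\big(\sqrt m\,\|g\|_-+\|\nabla_pw\|\big)\|\psi\|_{H^2}.
\]
\end{lemma}

\begin{proof}
Let $J=b\psi-\nabla\psi$ and $M_{ij}=b_iJ_j-\partial_iJ_j$. Then $(\cL^0)^*\psi=-\operatorname{div}J$ and $\|J\|+\|M\|\le C\|\psi\|_{H^2}$. The adjoint of $\cL$ in $L^2(\nu)$ is
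\[
\cL^*=\frac1m(\Delta_p-p\cdot\nabla_p)+\frac1{\sqrt m}(b\cdot p-b\cdot\nabla_p-p\cdot\nabla_r).
\]
In $\cL^*(\psi+\sqrt m\,p\cdot J)$ the two terms $\pm\,p\cdot J/\sqrt m$ cancel, and we are left with
\[
\cL^*(\psi+\sqrt m\,p\cdot J)=pp^T:M-b\cdot J=(\cL^0)^*\psi+(pp^T-I):M .
\]
The last term has zero $\pi$-mean. Taking $f=\psi+\sqrt m\,p\cdot J$ in \eqref{Eq:Weak} therefore gives
\[
(g,\psi)-(w,(\cL^0)^*\psi)=-\sqrt m\,(g,p\cdot J)+\big(w-\Pi w,(pp^T-I):M\big).
\]
Now apply the Cauchy--Schwarz inequality and \eqref{Eq:Gauss}.
\end{proof}

\begin{lemma}\label{L:Resolvent}
If $m$ is small enough and $\int w\,d\nu=0$, then
\[
\|w\|+\frac1{\sqrt m}\|\nabla_pw\|\le C\big(\|\Pi g\|+\sqrt m\,\|g\|_-\big).
\]
\end{lemma}

\begin{proof}
Let $D=\|\nabla_pw\|/\sqrt m$ and $N=\|\Pi g\|+\sqrt m\|g\|_-$. Take $f=w$ in \eqref{Eq:Weak}. The term with $\nabla_r$ vanishes by periodicity. Using \eqref{Eq:Gauss},
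\[
D^2=\frac1{\sqrt m}(b\cdot\nabla_pw,w)-(\Pi g,w)-(g,w-\Pi w)\le CD\|w\|+N\|w\|+CND .
\]
Hence $D\le C(N+\|w\|)$.

Next, use (E2) to solve $(\cL^0)^*\psi=\Pi w$. Lemma \ref{L:Test} gives $\|\Pi w\|^2\le C(N+\sqrt mD)\|\Pi w\|$. Since $\|w-\Pi w\|\le\sqrt mD$, we get $\|w\|\le C(N+\sqrt mD)$. For small $m$, the two inequalities together prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Density}]
Let $F\in C_c^\infty(\cY)$ and $g=\bar F-F$. Proposition \ref{P:Cell}(ii) gives a Lipschitz solution of $\cL w=g$, which we normalize by $\int w\,d\nu=0$. By Lemma \ref{L:Resolvent}, $\|\nabla_pw\|\le C\sqrt m\|g\|_-$. Apply Lemma \ref{L:Test} with $\psi=\rho_0$, for which $(\cL^0)^*\psi=0$. The number
\[
a=\int F\,d\mu_q-\int F\rho^0\,dz=(g,\rho_0)
\]
then satisfies
\[
|a|\le C\sqrt m\,\|g\|_-\le C\sqrt m\,(\|F\|_-+|a|).
\]
For small $m$ this gives $|a|\le C\sqrt m\|F\|_-$. By the Riesz representation theorem, $\mu_q-\rho^0dz=k\,d\nu$ with $\|\jp k\|\le C\sqrt m$. Finally $\tilde\rho^m-1=k/\rho_0$.
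\end{proof}

\section{Convergence of the solution to the cell problem}\label{S:Cell}

\begin{proof}[Proof of Theorem \ref{T:Cell}]
Keep the normalization of Section \ref{S:Density}. Fix a coordinate $j$, and let
\[
w=\Phi_j-\chi_j-\sqrt m\,p\cdot(e_j+\nabla\chi_j),
\]
with a constant added so that $\int w\,d\nu=0$. Then $\nabla_pw/\sqrt m$ is the $j$th row of $\Gamma_m-\Gamma_0$. The terms of order $1/\sqrt m$ in $\cL w$ cancel. Since $\cL^0\chi_j=-b_j$,
\[
g:=\cL w=-pp^T:\nabla^2\chi_j-b\cdot(e_j+\nabla\chi_j)=-(pp^T-I):\nabla^2\chi_j .
\]
Thus $\Pi g=0$, and $|g|\le C\jp^2$ by (E3). Lemma \ref{L:Resolvent} gives
\[
\|w\|+\frac1{\sqrt m}\|\nabla_pw\|\le C\sqrt m ,
\]
which contains the first estimate. For the second, apply It\^o's formula to $w^2$ along the stationary fast motion. With \eqref{Eq:Gauss} and Theorem \ref{T:Density}, we obtain
\[
\frac1m\int|\nabla_pw|^2d\mu_q=-\int gw\,d\mu_q\le C\|\jp w\|\,\|\jp\tilde\rho^m\|\le C\sqrt m .\qedhere
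\]
\end{proof}

\appendix

\section{Construction of the solution to the hypoelliptic cell problem}\label{S:App}

Here $m=1$, and all constants are uniform in $q$. Let $P_t=P^q_t$ be the semigroup of the fast motion $X=(p,r)$,
\[
dr=p\,dt,\qquad dp=(b(r)-\lambda p)\,dt+\sigma(r)\,dW .
\]
We also consider this process on the cover $\R^d\times\R^d$. By variation of constants,
\begin{equation}\label{Eq:Duhamel}
p_t=e^{-\lambda t}p_0+\xi_t ,
\end{equation}
where $\xi_t$ has Gaussian tails, uniformly in $t$ and in the starting point. For $t\le1$ and Lipschitz $f$, running two solutions with the same noise and using Gronwall's lemma gives
\begin{equation}\label{Eq:Sync}
\Lip(P_tf)\le C\Lip f,\qquad|P^q_tf-P^{q'}_tf|\le C|q-q'|(1+|p|)\Lip f .
\end{equation}

\begin{lemma}\label{L:Entropy}
On the cover, and hence on $\cY$, the relative entropy $H$ of $P_1(z,\cdot)$ with respect to $P_1(z',\cdot)$ is at most $C|z-z'|^2$.
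\end{lemma}

\begin{proof}
Start $X$ at $z=(p_0,r_0)$, let $z'=(p_0',r_0')$, and put $s=1-t$. Solve
\[
dy=v\,dt,\qquad dv=\frac{\sigma(r+s^2y)-\sigma(r)}{s^2}\,dW,\qquad y_0=r_0'-r_0,\quad v_0=p_0'-p_0+2y_0 .
\]
The noise coefficient vanishes at $y=0$ and is Lipschitz in $y$, uniformly in $t<1$. Hence $\E\sup_{t\le1}(|y|^2+|v|^2)\le C|z-z'|^2$. Set
\[
r'=r+s^2y,\qquad p'=p+s^2v-2sy .
\]
The process $X'=(p',r')$ starts at $z'$, and $X_1'=X_1$. It satisfies $dr'=p'dt$ and
\[
dp'=(b(r')-\lambda p')\,dt+\sigma(r')(dW+a\,dt),\qquad \sigma(r')a=b(r)-b(r')+\lambda(p'-p)+2y-4sv .
\]
Thus $|a|\le C(|y|+|v|)$. Girsanov's theorem gives $H\le\frac12\E\int_0^1|a|^2dt\le C|z-z'|^2$. To justify its use, switch $a$ off when $\int|a|^2dt$ reaches $n$, and let $n\to\infty$ using the lower semicontinuity of the entropy.
\end{proof}

Write $P,P'$ for these two laws. Jensen's inequality gives $\int\sqrt{dP\,dP'}\ge e^{-H/2}$, and therefore
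\begin{equation}\label{Eq:Hellinger}
\int\big(\sqrt{dP}-\sqrt{dP'}\big)^2\le H,\qquad\int dP\wedge dP'\ge\tfrac12e^{-H}.
\end{equation}
In particular, if $|z-z'|$ is bounded, the laws can be coupled to coincide with probability bounded below.

Let $\ell_1(z,z')=|p-p'|$ and $\ell_2(z,z')=|p|+|p'|$. For $\vartheta>0$ and functions $f$ on $\cY$, define
\[
[f]_i=\sup_{z,z'}\frac{|f(z)-f(z')|}{1+\vartheta\ell_i(z,z')},\qquad i=1,2 .
\]
Since the torus is bounded, $[f]_2\le[f]_1\le C\Lip f$.

\begin{lemma}\label{L:Contraction}
There are $\vartheta>0$ and $\gamma<1$ such that $[P_1f]_i\le\gamma[f]_i$ for $i=1,2$. Moreover, $\Lip(P_tf)\le Ce^{-t/C}\Lip f$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\ell=\ell_i(z,z')$, and couple $P$ and $P'$ maximally. By \eqref{Eq:Duhamel}, $\E\ell_i(X_1,X_1')\le e^{-\underline\lambda}\ell+C_1$. Hence
\[
|P_1f(z)-P_1f(z')|\le[f]_i\Big(\PP(X_1\ne X_1')+\vartheta\big(e^{-\underline\lambda}\ell+C_1\big)\Big).
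\]
Fix $\gamma_0\in(e^{-\underline\lambda},1)$ and $R$ such that $e^{-\underline\lambda}\ell+C_1\le\gamma_0\ell$ for $\ell\ge R$. For such $\ell$, the bracket is at most $1+\vartheta\gamma_0\ell$. For $\ell\le R$, \eqref{Eq:Hellinger} gives $\PP(X_1=X_1')\ge a_0$, where $a_0>0$ depends only on $R$. With $\vartheta=a_0/(2C_1)$, the bracket is then at most $1-a_0/2+\vartheta\gamma_0\ell$. In both cases it is at most $\gamma(1+\vartheta\ell)$ for a fixed $\gamma<1$.

Next let $|z-z'|\le1$ and $k=f(e^{-\lambda}p,0)$. By \eqref{Eq:Hellinger}, the Cauchy--Schwarz inequality and \eqref{Eq:Duhamel},
\[
|P_1f(z)-P_1f(z')|^2\le2H\int(f-k)^2\,d(P+P')\le C[f]_1^2|z-z'|^2 .
\]
So $\Lip(P_nf)\le C[P_{n-1}f]_1\le C\gamma^n\Lip f$ for integers $n\ge1$. The times in between are covered by \eqref{Eq:Sync}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Cell}]
Part 1. [Invariant measure]. By \eqref{Eq:Duhamel} and the Krylov--Bogoliubov argument, there is an invariant measure $\mu_q$ with uniformly bounded moments. By Lemma \ref{L:Contraction}, $P_tf\to\int f\,d\mu_q$ exponentially fast for Lipschitz $f$. Hence $\mu_q$ is unique.

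\smallskip
Part 2. [Poisson equation]. Write $F^q=F(q,\cdot)$, and set
\[
U^q(z)=\int_0^\infty\big(P^q_tF^q(z)-P^q_tF^q(0)\big)dt .
\]
Then $U^q(0)=0$, and $\Lip U^q\le C$ by Lemma \ref{L:Contraction}. Moreover,
\begin{equation}\label{Eq:Mild}
U^q-P^q_sU^q=\int_0^s\big(P^q_tF^q-\bar F(q)\big)dt .
\end{equation}
For Lipschitz $f$, Kolmogorov's equation $P_sf-f=\int_0^s\cL^1_qP_tf\,dt$ holds in the sense of distributions. This is classical for smooth data. It extends by uniform approximation, because the formal adjoint of $\cL^1_q$ contains no derivatives of $b$ or $\sigma$. Dividing \eqref{Eq:Mild} by $s$ and letting $s\to0$, we get $\cL^1_qU^q=\bar F(q)-F^q$.

Now let $V=U^q-U^{q'}$. By \eqref{Eq:Mild} with $s=1$,
\[
V=P^q_1V+G-\big(\bar F(q)-\bar F(q')\big),\qquad G=\int_0^1\big(P^q_tF^q-P^{q'}_tF^{q'}\big)dt+(P^q_1-P^{q'}_1)U^{q'} .
\]
By \eqref{Eq:Sync}, $|G|\le C|q-q'|(1+|p|)$. Integrating against $\mu_q$ shows that $\bar F$ is Lipschitz. Also $[V]_2\le\gamma[V]_2+C|q-q'|$, with $[V]_2$ finite. Since $V(0)=0$, we conclude that $|V|\le C|q-q'|(1+|p|)$. This proves (ii).

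\smallskip
Part 3. [Mollification]. Let $U_\eta=U*\varphi_\eta$, where $\varphi_\eta$ is a mollifier of width $\eta$ in $p$ and of width $\eta^2$ in $(q,r)$. Write $x=(q,z)$, and let $B=(b-\lambda p,\,p)$ be the drift of the fast motion. Since $\alpha$ does not depend on $p$,
\begin{align*}
(\cL^1_qU_\eta-g*\varphi_\eta)(x)&=\int\big(B(x)-B(x')\big)\cdot\nabla_zU(x')\,\varphi_\eta(x-x')\,dx'\\
&\quad+\frac12\int\big(\alpha(x)-\alpha(x')\big):\nabla_pU(x')\otimes\nabla_p\varphi_\eta(x-x')\,dx' .
\end{align*}
Locally uniformly, the first term is $O(\eta)$ and the second is $O(\eta^2/\eta)$. So $\cL^1_qU_\eta\to g$.

It follows that $\alpha(q,r):\nabla_p^2U_\eta$ is locally bounded, uniformly in $\eta$. For fixed $(q,r)$, this is an elliptic operator in $p$ with constant coefficients. Hence $U_\eta(q,\cdot,r)$ is bounded in $C^{1,1/2}_{\rm loc}$, locally uniformly in $(q,r)$. Since $U_\eta\to U$ locally uniformly, interpolation shows that $\nabla_pU_\eta$ converges locally uniformly too. This proves (iii).
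\end{proof}

\begin{lemma}\label{L:Positive}
Under Conditions \ref{A:1} and \ref{A:2}, $Q_m(q)\ge C^{-1}I$ for all $q$.
\end{lemma}

\begin{proof}
For $\theta\in\R^d$, define $K(z)=\theta\cdot(r+\Phi(q,z))$ on the cover. It\^o's formula gives $dK(X_t)=\theta^T\Gamma\sigma\,dW$. So the function $v(z)=\E_z|K(X_1)-K(z)|^2$ is periodic in $r$, and $\int v\,d\mu_q=\theta^TQ_m\theta$.

Let $z'=z+(0,e_j)$, so that $K(z')-K(z)=\theta_j$. By \eqref{Eq:Hellinger}, we can couple the laws started from $z$ and $z'$ so that $X_1=X_1'$ with probability at least $C^{-1}$. On this event,
\[
|\theta_j|\le|K(X_1)-K(z)|+|K(X_1')-K(z')| .
\]
Hence $C^{-1}\theta_j^2\le4v(z)$ for every $z$ and $j$. Integrating in $z$ proves the lemma.
\end{proof}

\begin{remark}\label{R:Unique}
The cell problem is posed in \cite{HS,HP} among functions that are $O(e^{\eta|p|^2})$ for every $\eta>0$. Let $V$ be the difference of two such solutions. It\^o's formula and the Gaussian tails in \eqref{Eq:Duhamel} give $V=P_tV\to\int V\,d\mu_q$, so $V$ is constant. Thus $\nabla_p\Phi$, $r_m$ and $Q_m$ are the objects of \cite{HS}.
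\end{remark}

\begin{thebibliography}{99}

\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BFLS} E. Bernard, M. Fathi, A. Levitt and G. Stoltz, Hypocoercivity with Schur complements, \emph{Ann. H. Lebesgue} 5 (2022); arXiv:2003.00726.

\bibitem{Blassel} N. Blassel, Overdamped limits for Langevin dynamics with position-dependent coefficients via $L^2$-hypocoercivity, arXiv:2602.16924.

\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.

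\bibitem{DS} P. Dupuis and K. Spiliopoulos, Large deviations for multiscale diffusions via weak convergence methods, \emph{Stochastic Process. Appl.} 122 (2012); arXiv:1011.5933.

\bibitem{Follmer} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GW} A. Guillin and F.-Y. Wang, Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality, \emph{J. Differential Equations} 253 (2012).

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.

\bibitem{HP} M. Hairer and G. A. Pavliotis, Periodic homogenization for hypoelliptic diffusions, \emph{J. Stat. Phys.} 117 (2004); arXiv:math-ph/0403003.

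\bibitem{HS} W. Hu and K. Spiliopoulos, Hypoelliptic multiscale Langevin diffusions: large deviations, invariant measures and small mass asymptotics, \emph{Electron. J. Probab.} 22 (2017), 1--38; arXiv:1506.06181.

\bibitem{IOS} A. Iacobucci, S. Olla and G. Stoltz, Convergence rates for nonequilibrium Langevin dynamics, \emph{Ann. Math. Qu\'e.} 43 (2019); arXiv:1702.03685.

\bibitem{LMS} B. Leimkuhler, C. Matthews and G. Stoltz, The computation of averages from equilibrium and nonequilibrium Langevin molecular dynamics, \emph{IMA J. Numer. Anal.} 36 (2016); arXiv:1308.5814.

\bibitem{LP} R. Sh. Liptser and A. A. Pukhalskii, Limit theorems on large deviations for semimartingales, \emph{Stochastics Stochastics Rep.} 38 (1992).

\bibitem{MR} P. Monmarch\'e and M. Ramil, Overdamped limit at stationarity for non-equilibrium Langevin diffusions, \emph{Electron. Commun. Probab.} 27 (2022); arXiv:2110.01238.

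\bibitem{MSV} Y. Mori, C. Sintavanuruk and T.-S. P. Van, Sharp stationary advection-diffusion approximation for kinetic Langevin dynamics in arbitrary dimension, arXiv:2612.28942.

\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, in \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.

\bibitem{QRW} Z. Qian, P. Ren and F.-Y. Wang, Entropy estimate for degenerate SDEs with applications to nonlinear kinetic Fokker--Planck equations, arXiv:2308.16373.

\bibitem{Villani} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no. 950.

\bibitem{Wang} F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, \emph{Ann. Probab.} 39 (2011).

\end{thebibliography}

\end{document}
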